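\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Counting ramified coverings of a Riemann surface\\ by switching two sheets}

\vskip 0.2in
(Claude. Autonomous unpublished manuscript)

\vskip 0.3in
{\bf Abstract}\\[\baselineskip]
\parbox{12cm}{\quad
Cutting a ramified covering along two lifts of one arc and regluing crosswise, we obtain a bijective proof of the Li--Zhao--Zheng recursion for almost simple coverings of a Riemann surface of any genus. The proof works with the coverings themselves. It needs neither Gromov--Witten invariants nor an encoding of coverings by tuples of permutations or by graphs.}
\end{center}

\section{Introduction}

Let $\Sigma^h$ be a compact connected Riemann surface of genus $h\geq 0$ with a chosen point $\infty$. By a \emph{covering} we mean a holomorphic map $f:S\to\Sigma^h$, constant on no component, from a compact and possibly disconnected Riemann surface. An \emph{equivalence} of coverings is a homeomorphism of their domains commuting with the maps to $\Sigma^h$. The \emph{order} of a point of $S$ is the local degree of $f$ there. The points over $\infty$ are the \emph{poles}. Their orders form a partition $\alpha$ of the degree $k$, called the \emph{type} of $f$, whose length we denote by $m$. We call $f$ \emph{almost simple} if every branch point other than $\infty$ has exactly $k-1$ preimages. When $S$ is connected of genus $g$, the Riemann--Hurwitz formula gives the number of these simple branch points as
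\begin{equation}\label{RH}
r(g,\alpha)=k+m-2kh-2+2g .
\end{equation}
Fix a set $Q\subset\Sigma^h\setminus\{\infty\}$ of this size. The \emph{Hurwitz number} is
\[
\mu^{g,k}_{h,m}(\alpha)=\sum_{[f]}\frac{1}{|\Aut f|},
\]
summed over the classes of connected almost simple coverings of type $\alpha$ whose branch points other than $\infty$ are exactly the points of $Q$. As is well known, the sum is finite and does not depend on the position of $Q$. We abbreviate it to $\mu_h^g(\alpha)$, and set it equal to zero if $g<0$ or $r(g,\alpha)<0$.

The study of these numbers began with Hurwitz [H]. For $h=0$, Goulden and Jackson [GJ] derived a recursion for $g=0$ from the cut-and-join operators of [G], and Goulden, Jackson and Vainshtein [GJV, Lemma 3.1] extended it to all $g$. Li, Zhao and Zheng [LZZ] proved the recursion for every $h$ by the gluing formula for relative Gromov--Witten invariants. Liu, Mulase and Sorkin [LMS, Proposition 2.1] pointed out that the cut-and-join argument also works for every $h$.

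This last argument is the simplest one known to us. It has four steps: translate coverings into tuples of permutations of numbered sheets, using a presentation of the fundamental group; see how a transposition cuts or joins cycles; decide when deleting it destroys transitivity, or else count disconnected coverings and take a logarithm; and account for the numbering of the sheets, usually by exponential generating series.

In this paper we keep only the second step. We reglue two sheets along an arc from a simple branch point $q$ to $\infty$, and apply that step at \emph{both} ends of the arc. Over $q$ it removes the branch point and settles connectedness. Over $\infty$ it gives the three terms of the recursion. The sheets are never numbered, and the recursion, with its exact coefficients, says that two finite sets have the same size.

The ingredients are classical, and we claim only the shorter route. Crosswise regluing goes back to Riemann and is used in [H]. The three cases below are those of [GJV], and removing automorphisms by a marking is customary in the enumeration of maps. The closest geometric arguments treat the case $h=0$ or variants of it. They either merge a branch point with $\infty$ ([OP, Appendix A], [MZ]), or encode the whole covering by a graph or a ribbon surface and then remove or contract an edge ([DN], [DM], [BF]). Our regluing is a local form of these moves, and needs no limit and no encoding.

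We regard partitions as multisets. Let $n_i(\beta)$ be the number of parts of $\beta$ equal to $i$, and put $\epsilon_{ij}=\frac12$ if $i=j$ and $\epsilon_{ij}=1$ otherwise. Let $J(\alpha)$ be the set of partitions $\theta$ obtained from $\alpha$ by replacing two parts $i\leq j$ by $i+j$. Let $C(\alpha)$ be the set of partitions $\omega$ obtained by replacing a part $i+j$ by two parts $i\leq j$. In both cases the new partition determines $i$ and $j$. For $\omega\in C(\alpha)$, let $\mathcal P_\omega$ be the set of ordered pairs $\pi=(\omega_1,\omega_2)$ of partitions with union $\omega$ such that $i\in\omega_1$ and $j\in\omega_2$. The coefficients of [LZZ] are
\begin{align*}
I_1(\theta)&=\epsilon_{ij}\,(i+j)\,n_{i+j}(\theta),\\
I_2(\omega)&=\epsilon_{ij}\,ij\,n_i(\omega)\bigl(n_j(\omega)-\delta_{ij}\bigr),\\
I_3(\pi)&=\epsilon_{ij}\,ij\,n_i(\omega_1)\,n_j(\omega_2).
\end{align*}
The following two theorems of [LZZ] are proved in Section 3.

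\head{Theorem A}{\it For every $h\geq0$ and all $g,\alpha$ with $r=r(g,\alpha)\geq1$,
\begin{equation}\label{A}
\begin{split}
\mu_h^g(\alpha)={}&\sum_{\theta\in J(\alpha)}I_1(\theta)\,\mu_h^g(\theta)
+\sum_{\omega\in C(\alpha)}I_2(\omega)\,\mu_h^{g-1}(\omega)\\
&+\sum_{\omega\in C(\alpha)}\ \sum_{\pi\in\mathcal P_\omega}\ \sum_{g_1+g_2=g}
\binom{r-1}{r(g_1,\omega_1)}I_3(\pi)\,\mu_h^{g_1}(\omega_1)\,\mu_h^{g_2}(\omega_2).
\end{split}
\end{equation}
Hence all Hurwitz numbers are determined by the initial values, namely those with $r=0$.}

\medskip
With indeterminates $p=(p_1,p_2,\dots)$ and $p_\alpha=p_{\alpha_1}\cdots p_{\alpha_m}$, put
\[
\Phi_h(u,x,z,p)=\sum_{g,\alpha}\mu_h^g(\alpha)\,\frac{u^{r(g,\alpha)}}{r(g,\alpha)!}\,x^kz^gp_\alpha .
\]

\head{Theorem B}{\it The recursion \eqref{A} is equivalent to
\begin{equation}\label{B}
\frac{\partial\Phi_h}{\partial u}=\frac12\sum_{i,j\geq1}\left(
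(i+j)p_ip_j\frac{\partial\Phi_h}{\partial p_{i+j}}
+ijz\,p_{i+j}\frac{\partial^2\Phi_h}{\partial p_i\partial p_j}
+ij\,p_{i+j}\frac{\partial\Phi_h}{\partial p_i}\frac{\partial\Phi_h}{\partial p_j}\right).
\end{equation}}

\head{Remark}The weight $1/|\Aut f|$ is not written in the definition in [LZZ], but it is used in the proof there, and \eqref{A} itself gives $\mu_0^0(2)=\frac12$. Also, the series is printed in [LZZ] with $x^k/k!$ in place of $x^k$. That factor must be dropped, as in [GJV]. Otherwise the coefficient of $x^2p_2$ in \eqref{B} for $h=0$ would read $\frac14=\frac12$.

\medskip
For example, over a torus the initial values $\mu_1^1(1)=1$, $\mu_1^1(1,1)=\frac32$, $\mu_1^1(1,1,1)=\frac43$ and $\mu_1^2(3)=3$ give
\[
\mu_1^2(1,2)=3\cdot3+3\cdot\tfrac43+2\cdot\tfrac32=16,
\]
in agreement with the character formula of [LMS, Section 5].

\section{Switching of two sheets}

We use the usual filling in of punctures [F, Theorems 4.6, 8.4, 8.5]: a finite unbranched topological covering of the complement of a finite set in $\Sigma^h$ extends to a covering of $\Sigma^h$, and equivalences extend uniquely.

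Let $Q\subset\Sigma^h\setminus\{\infty\}$ be finite, let $q\in Q$, and put $X=\Sigma^h\setminus(Q\cup\{\infty\})$. Choose a smooth embedded arc from $q$ to $\infty$ with interior $\gamma\subset X$, and an open strip $U\subset X$ with middle line $\gamma$. Let $f$ be a covering unbranched over $X$. We call the lifts of $\gamma$ its \emph{rays}. The sheet over $U$ through a ray $c$ is $L_c\cup c\cup R_c$, where $L_c$ and $R_c$ are its left and right halves.

Each ray has one end over $q$ and one over $\infty$. By the local form $w\mapsto w^n$, exactly $n$ rays end at a point of order $n$ over $q$ or $\infty$. We order them cyclically by going round that point so as to cross the rays from left to right.

Given distinct rays $a,b$, leave $f$ unchanged over $X\setminus\gamma$, and over $U$ replace the sheets through $a$ and $b$ by
\[
L_a\cup a\cup R_b\qquad\mbox{and}\qquad L_b\cup b\cup R_a ,
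\]
each with the topology of $U$. The open sets $X\setminus\gamma$ and $U$ cover $X$, and the two descriptions agree over their intersection. So we obtain an unbranched covering of $X$. Its extension $f'$ to $\Sigma^h$ is the \emph{switch} of $f$ along $a,b$. It has the same rays as $f$, and the same orders except over $q$ and $\infty$. Switching again restores $f$, and equivalences are carried to equivalences. Thus $(f,a,b)\mapsto(f',a,b)$ is an involution on equivalence classes of triples.

\head{Lemma 2.1}{\it {\rm(1)} Over either end of $\gamma$, the switch interchanges the following two situations and leaves all other points unchanged:
\begin{itemize}
\item $a$ and $b$ end at distinct points, of orders $i$ and $j$ respectively;
\item $a$ and $b$ end at one point of order $i+j$, where $b$ comes $j$ steps after $a$.
\end{itemize}
{\rm(2)} Every component of $f$ contains $a$ or $b$ if and only if the same holds for $f'$.}

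\head{Proof}(1) The successor of a ray $c$ is found by leaving $c$ to the right and turning until a ray is met from the left. The switch exchanges the right halves attached to $a$ and $b$ and keeps all left halves. So $a$ and $b$ exchange successors, which interchanges the cyclic orders
\[
(a,a_2,\dots,a_i)\,(b,b_2,\dots,b_j)\quad\longleftrightarrow\quad(a,b_2,\dots,b_j,b,a_2,\dots,a_i).
\]
(2) A component containing neither ray is untouched, so it belongs to both $f$ and $f'$.\done

\head{Lemma 2.2}{\it Suppose that each covering counted by $\mu_h^g(\beta)$ can be marked in $N$ ways by a ray, or by an ordered pair of rays, under a rule invariant under equivalence. Then there are $N\mu_h^g(\beta)$ classes of marked coverings.}

\head{Proof}An automorphism of a connected covering $f$ that preserves a ray fixes it pointwise, so it is the identity by uniqueness of lifts. Hence the $N$ markings of $f$ form $N/|\Aut f|$ orbits.\done

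\section{Almost simple coverings of $\Sigma^h$}

Fix $g$ and $\alpha$ with $r=r(g,\alpha)\geq1$, and take $|Q|=r$. Let $\mathcal A$ be the set of classes of triples $(f,a,b)$, where $f$ is counted by $\mu_h^g(\alpha)$ and $(a,b)$ is an ordering of the two rays ending at the point of order $2$ over $q$. By Lemma 2.2,
\[
|\mathcal A|=2\mu_h^g(\alpha).
\]

\head{Lemma 3.1}{\it The switch maps $\mathcal A$ bijectively onto the set $\mathcal B$ of classes of triples $(f',a,b)$ such that
\begin{itemize}
\item[\rm(i)] $f'$ is almost simple, and its branch points other than $\infty$ form the set $Q\setminus\{q\}$;
\item[\rm(ii)] every component of $f'$ contains $a$ or $b$;
\item[\rm(iii)] the switch of $f'$ along $a,b$ has type $\alpha$.
\end{itemize}}

\head{Proof}Apply Lemma 2.1(1) over $q$ with $i=j=1$. It shows that $f'$ is unbranched over $q$ exactly when $f$ is simply branched there and $a,b$ end at its point of order $2$. In that case $a$ and $b$ lie in one component of $f$, so by Lemma 2.1(2) condition (ii) says that $f$ is connected. The genus of $f$ is then fixed by \eqref{RH}.\done

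\head{Proof of Theorem A}We count $\mathcal B$. Over $\infty$, each triple is in one of the two situations of Lemma 2.1(1), for a unique ordered pair $(i,j)$. Fix this pair. Let $\theta$ be $\alpha$ with parts $i,j$ replaced by $i+j$, and let $\omega$ be $\alpha$ with a part $i+j$ replaced by $i,j$. A case below is empty if $\alpha$ lacks the required parts. In each case Lemma 2.1(1) turns (iii) into a condition on the type of $f'$, formula \eqref{RH} with $r-1$ simple branch points gives the genus, and Lemma 2.2 gives the count.

\medskip\noindent
{\it Case 1: $a$ and $b$ end at the same pole.} Then $f'$ is connected, of type $\theta$ and genus $g$. The ray $a$ is any ray ending at a pole of order $i+j$, and $b$ comes $j$ steps after it. The number of classes is
\begin{equation}\label{c1}
(i+j)\,n_{i+j}(\theta)\,\mu_h^g(\theta).
\end{equation}
{\it Case 2: $a$ and $b$ end at distinct poles, and $f'$ is connected.} Then $f'$ has type $\omega$ and genus $g-1$. Choosing the two poles and a ray at each, we get
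\begin{equation}\label{c2}
ij\,n_i(\omega)\bigl(n_j(\omega)-\delta_{ij}\bigr)\,\mu_h^{g-1}(\omega).
\end{equation}
{\it Case 3: $f'$ is disconnected.} By (ii), the triple is an ordered pair of connected marked coverings $(f_1,a)$ and $(f_2,b)$. Their types $\omega_1,\omega_2$ have union $\omega$, and their genera satisfy $g_1+g_2=g$. Each point of $Q\setminus\{q\}$ is a branch point of exactly one of them. Choosing the simple branch points of $f_1$ and then the two marked coverings, we get
\begin{equation}\label{c3}
\sum_{\omega_1\cup\omega_2=\omega}\ \sum_{g_1+g_2=g}\binom{r-1}{r(g_1,\omega_1)}\;
i\,n_i(\omega_1)\,\mu_h^{g_1}(\omega_1)\cdot j\,n_j(\omega_2)\,\mu_h^{g_2}(\omega_2).
\end{equation}

By Lemma 3.1, $\mu_h^g(\alpha)$ is half the sum of \eqref{c1}, \eqref{c2} and \eqref{c3} over all $(i,j)$. Each expression is symmetric in $i$ and $j$; in \eqref{c3}, exchange the two components. So we may instead sum over $i\leq j$ with weight $\epsilon_{ij}$, and this is \eqref{A}. Every number contributing to the right side has fewer than $r$ simple branch points, so the last assertion follows by induction on $r$.\done

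\head{Proof of Theorem B}By \eqref{RH}, every monomial on either side of \eqref{B} is a multiple of
\[
\frac{u^{r-1}}{(r-1)!}\,x^kz^gp_\alpha
\]
for some $g,\alpha$ with $r=r(g,\alpha)\geq1$. Its coefficient on the left is $\mu_h^g(\alpha)$. The operator $\partial/\partial p_i$ removes a part $i$ from $p_\beta$ and multiplies by $n_i(\beta)$. Hence its coefficients in the three terms in parentheses are \eqref{c1}, \eqref{c2} and \eqref{c3}, the binomial coefficient coming from the product of two exponential series in $u$. As we have just seen, the resulting equality is \eqref{A}.\done

\head{Remark}For $h=0$, the condition $r=0$ forces $g=0$ and $\alpha=(1)$, so the only initial value is $\mu_0^0(1)=1$. For $h>0$ the initial values count coverings branched at most over $\infty$. They are input to the recursion, here as in [LZZ]. Frobenius's character formula supplies them in the form [LMS, Section 5]
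\[
\exp\Phi_h(0,1,1,p)=\sum_\lambda\left(\frac{|\lambda|!}{\dim\lambda}\right)^{2h-1}s_\lambda(p).
\]
Here $\lambda$ runs over all partitions, $\dim\lambda$ is the dimension of the corresponding irreducible representation of the symmetric group, and $s_\lambda$ is the Schur function written in power sums. This formula is not used in the proofs above.

\section*{References}
\begin{description}
\item[{[BF]}] Yu. Burman \& R. Fesler, Ribbon decomposition and twisted Hurwitz numbers, arXiv:2107.13861.
\item[{[DM]}] O. Dumitrescu \& M. Mulase, Mirror curve of orbifold Hurwitz numbers, arXiv:1904.04903.
\item[{[DN]}] N. Do \& P. Norbury, Pruned Hurwitz numbers, Trans. Amer. Math. Soc. 370 (2018), 3053--3084.
\item[{[F]}] O. Forster, Lectures on Riemann Surfaces, Graduate Texts in Math. 81, Springer, 1981.
\item[{[G]}] I.P. Goulden, A differential operator for symmetric functions and the combinatorics of multiplying transpositions, Trans. Amer. Math. Soc. 344 (1994), 421--440.
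\item[{[GJ]}] I.P. Goulden \& D.M. Jackson, Transitive factorisations into transpositions and holomorphic mappings on the sphere, Proc. Amer. Math. Soc. 125 (1997), 51--60.
\item[{[GJV]}] I.P. Goulden, D.M. Jackson \& A. Vainshtein, The number of ramified coverings of the sphere by the torus and surfaces of higher genera, arXiv:math/9902125.
\item[{[H]}] A. Hurwitz, Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten, Math. Ann. 39 (1891), 1--60.
\item[{[LMS]}] X. Liu, M. Mulase \& A. Sorkin, Quantum curves for simple Hurwitz numbers of an arbitrary base curve, arXiv:1304.0015.
\item[{[LZZ]}] A.-M. Li, G. Zhao \& Q. Zheng, The number of ramified covering of a Riemann surface by Riemann surface, arXiv:math/9906053.
\item[{[MZ]}] M. Mulase \& N. Zhang, Polynomial recursion formula for linear Hodge integrals, arXiv:0908.2267.
\item[{[OP]}] A. Okounkov \& R. Pandharipande, Gromov--Witten theory, Hurwitz numbers, and matrix models, I, arXiv:math/0101147.
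\end{description}

\end{document}
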